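\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1}:}

\title[Any finite colouring will do]{Any finite colouring will do\\ (a Hell--Ne\v{s}et\v{r}il theorem for infinite graphs)}
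\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In its algebraic form, the theorem of Hell and Ne\v{s}et\v{r}il says that every finite loopless non-bipartite graph pp-constructs the triangle. This fails for infinite graphs, and it is natural to ask whether finite chromatic number is the right substitute for finiteness. For $\omega$-categorical graphs containing a triangle, a positive answer was known up to chromatic number four.

We give a positive answer, for every finite chromatic number, for all $\omega$-categorical graphs whose orbit growth is slower than doubly exponential. These include all graphs in the scope of the Bodirsky--Pinsker conjecture. For an arbitrary non-bipartite graph of finite chromatic number, with no assumption on its size or symmetry, we prove that its polymorphisms satisfy no non-trivial system of height~1 identities.

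The proof starts from the pseudo-Siggers theorem of Barto and Pinsker. We turn its identity, which holds only up to automorphisms, into exact height~1 identities of which projections must violate a constant fraction. Such identities force a monochromatic edge under every finite colouring.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Constraint Satisfaction Problem of a relational structure $\bA$, written $\CSP(\bA)$, asks whether a finite input structure has a homomorphism to $\bA$. For the triangle $\bK_3$ this is graph 3-colouring. The standard way to prove $\CSP(\bA)$ NP-hard is to show that $\bA$ \emph{pp-constructs} $\bK_3$, which roughly means that 3-colouring can be simulated in $\bA$ by gadgets. This article is about the infinite graphs for which such a simulation exists. Definitions are collected in Section~\ref{sect:notation}.

\subsection{Finite graphs}
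Hell and Ne\v{s}et\v{r}il classified the CSPs of finite graphs, and Bulatov later identified the structural reason behind their classification.

\begin{theorem}[\cite{HN,Bul}]\label{thm:HN}
Every finite loopless non-bipartite graph pp-constructs $\bK_3$.
\end{theorem}

Siggers~\cite{Sig} applied this statement to a graph generated by a triangle in a power of a finite structure. A loop in that graph is a polymorphism $s$ satisfying
\[
s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y),
\]
so every finite structure that does not pp-construct $\bK_3$ has such a polymorphism.

\subsection{Infinite graphs}
The infinite clique has a trivial CSP, so Theorem~\ref{thm:HN} needs an extra hypothesis in the infinite. Barto and Pinsker~\cite{BP} found one in their \emph{pseudoloop lemma}. Suppose that a graph contains a triangle and is invariant under an oligomorphic group, and that no edge lies within an orbit. Then the graph, \emph{expanded by the orbits of the group on tuples}, pp-interprets $\bK_3$ with parameters. The triangle was replaced by an arbitrary odd cycle in~\cite{BBKMP}.

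In these results the orbits form a finite colouring of the graph. It is a very special one, since its classes may be used in gadgets. Bodirsky and Guzm\'an-Pro~\cite{BG} asked whether an arbitrary finite colouring of a non-bipartite graph already makes its CSP hard. NP-hardness is known when the CSP lies in the logic GMSNP~\cite{Guz} and when four colours suffice~\cite{AFOTW}. For graphs containing a triangle it follows from the recent hardness results for approximate graph colouring~\cite{FMW,OAI}.

Hardness by itself does not provide a pp-construction, and the difference matters. The Bodirsky--Pinsker conjecture~\cite{BPP,BKOPP} asserts that a reduct of a finitely bounded homogeneous structure has a polynomial-time CSP unless it pp-constructs $\bK_3$. Any hardness proof of another kind is thus a potential source of counterexamples. This leads to the algebraic form of the question.

\begin{problem}\label{prob}
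Let $\bG$ be a non-bipartite graph of finite chromatic number which is a reduct of a finitely bounded homogeneous structure or, more generally, $\omega$-categorical. Does $\bG$ pp-construct $\bK_3$?
\end{problem}

The closest earlier result is due to Mottet~\cite[Proposition~42]{Mot}. He proved that an $\omega$-categorical graph with a triangle and chromatic number at most four pp-constructs $\bK_3$, and he observed that his method cannot reach five colours.

\subsection{The result}
Let $o_\bA(N)$ be the number of orbits of $\Aut(\bA)$ on $N$-tuples. We say that $\bA$ has \emph{slow orbit growth} if for every $c>0$ we have $o_\bA(N)<2^{2^{cN}}$ for infinitely many $N$. Every reduct of a homogeneous structure in a finite relational language qualifies, because there $\log o_\bA(N)$ is polynomially bounded.

In the next statement, a \emph{game} is a weighted system of height~1 identities, and its \emph{value} is the largest weight that projections can satisfy.

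\begin{theorem}\label{thm:main}
Let $\bA$ be an $\omega$-categorical structure with slow orbit growth. The following are equivalent.
\begin{itemize}
\item[(i)] $\bA$ does not pp-construct $\bK_3$.
\item[(ii)] For every $\delta>0$ and every finite $X\subseteq A$, the clone $\Pol(\bA)$ satisfies on $X$ a game of value at most $\delta$.
\item[(iii)] $\bA$ pp-constructs no non-bipartite graph of finite chromatic number.
\item[(iv)] For every finite $X\subseteq A$ and every colouring of the functions $X^3\to A$ with finitely many colours, there is $s\in\Pol(\bA)$ such that the restrictions to $X$ of $s(x,y,x,z,y,z)$ and $s(y,x,z,x,z,y)$ have the same colour.
\end{itemize}
\end{theorem}

This settles Problem~\ref{prob} throughout the scope of the Bodirsky--Pinsker conjecture, and confirms the conjecture for all graphs of finite chromatic number.

\begin{corollary}\label{cor:HN}
Let $\bG$ be an $\omega$-categorical graph with slow orbit growth and finite chromatic number. Then
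\begin{itemize}
\item $\bG$ is bipartite, and $\CSP(\bG)$ is in P, or
\item $\bG$ pp-constructs $\bK_3$, and $\CSP(\bG)$ is NP-hard.
\end{itemize}
\end{corollary}

In particular, for such graphs the pseudoloop lemma yields a pp-construction of $\bK_3$ from the edge relation alone. A weaker conclusion holds for all graphs.

\begin{theorem}\label{thm:all}
Let $\bG$ be any non-bipartite graph of finite chromatic number. Then every system of height~1 identities satisfied in $\Pol(\bG)$ can be satisfied by projections on a two-element set.
\end{theorem}

We do not settle Problem~\ref{prob} for $\omega$-categorical graphs of doubly exponential orbit growth. For those we obtain only Theorem~\ref{thm:all}; see Section~\ref{sect:discus}.

\subsection{Outline and proof strategy}
The central idea of~\cite{BP} is to ask for the Siggers identity only up to an automorphism. This weaker identity is then available while any finite set of parameters is held fixed. In Section~\ref{sect:gap} we use it repeatedly, each time fixing all values produced so far. Each new automorphism forces a would-be assignment of projections to branch, and slow orbit growth cannot accommodate the branching. The outcome is the \emph{gap lemma}. Playing pseudo-Siggers operations against orbit growth is an idea from~\cite{BKOPP}, where it yields non-trivial identities. What is new here is that an absolute constant fraction of the identities must fail. This is what allows us to compose them and apply parallel repetition.

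Section~\ref{sect:loop} proves the \emph{chromatic loop lemma}, which turns such a gap into a monochromatic edge. It borrows from hardness of approximation. Layered games come from~\cite{DGKR}, and the use of juntas for independent sets in graph powers from~\cite{DFR}. To the best of our recollection, circle-valued assignments, weighted sums of random phases along the layers, and Austin's junta theorem also appear in~\cite{OAI}. We claim no originality for these devices, and we use no result of that preprint.

The main results are derived in Section~\ref{sect:main}. Section~\ref{sect:discus} discusses consequences for identities and the role of our hypotheses, and Section~\ref{sect:conclusion} lists open problems.

\section{Definitions and Notation}\label{sect:notation}

We write $[n]=\{1,\dots,n\}$. The domain of a structure $\bA$ is $A$. A \emph{graph} has one symmetric binary relation. A graph with a loop is regarded as having infinite chromatic number.

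\subsection{Cores}
A permutation group is \emph{oligomorphic} if it has finitely many orbits on $N$-tuples for each $N$. An at most countable structure is \emph{$\omega$-categorical} if its automorphism group is oligomorphic. It is a \emph{core} if each endomorphism agrees with some automorphism on any given finite set. Every $\omega$-categorical $\bA$ is homomorphically equivalent to an $\omega$-categorical core $\bB$~\cite{Bod}.

We shall use that $o_\bB(N)\le o_\bA(N)$. To see this, take homomorphisms $e\colon\bB\to\bA$ and $e'\colon\bA\to\bB$. If $\gamma e(t)=e(t')$ for tuples $t,t'$ over $B$ and some $\gamma\in\Aut(\bA)$, then $e'\gamma e(t)=e'e(t')$. Endomorphisms of $\bB$ preserve orbits, so $t$ and $t'$ lie in one orbit.

\subsection{pp-constructions}
A \emph{pp-power} of $\bA$ is a structure on some $A^d$ whose relations are definable in $\bA$ by existentially quantified conjunctions of atomic formulas. We say that $\bA$ \emph{pp-constructs} every structure homomorphically equivalent to one of its pp-powers. By~\cite{BOP}, this notion is transitive and gives polynomial-time reductions between CSPs. Moreover, an $\omega$-categorical core pp-constructs every structure that it pp-interprets with parameters.

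\subsection{Clones and minors}
We index the arguments of an operation by a finite non-empty set $L$. For $f\colon A^L\to A$ and $\pi\colon L\to L'$, the \emph{minor} $f^\pi\colon A^{L'}\to A$ is given by $f^\pi(x)=f(x\circ\pi)$. Identities of \emph{height~1} equate two minors. If $g\colon A^M\to A$, then $g*f$ is the operation with argument set $L\times M$ given by
\[
(g*f)(x)=g\Big(\big(f((x_{a,b})_{a\in L})\big)_{b\in M}\Big).
\]
A \emph{clone} is a set of operations that contains the projections and is closed under composition. The homomorphisms from finite powers of $\bA$ to $\bA$ form the clone $\Pol(\bA)$. It preserves the relations of every pp-power of $\bA$ when acting componentwise.

Let $P$ be the set of the six ordered pairs of distinct elements of $[3]$, and let $\src,\tgt\colon P\to[3]$ pick the first and the second entry. The two sides of the Siggers identity are $s^\src$ and $s^\tgt$. An operation $s$ of a clone is \emph{pseudo-Siggers} if $\alpha s^\src=\beta s^\tgt$ for some unary $\alpha,\beta$ in the clone.

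\begin{theorem}[{\cite[Corollary~4.4 and the proof of Theorem~1.6]{BP}}]\label{thm:BP}
An $\omega$-categorical core $\bA$ pp-interprets $\bK_3$ with parameters or has a pseudo-Siggers polymorphism. In the latter case, for every finite $Y\subseteq A$ there are $s,\alpha,\beta\in\Pol(\bA)$ with $\alpha s^\src=\beta s^\tgt$ and $s(c,\dots,c)=\alpha(c)=\beta(c)=c$ for all $c\in Y$.
\end{theorem}

\subsection{Games}
A \emph{game} $\Gamma$ consists of
\begin{itemize}
\item a finite bipartite graph with a probability distribution on its edges;
\item a finite non-empty label set $L_w$ for each vertex $w$;
\item a map $\pi_{vu}\colon L_v\to L_u$ for each edge from a left vertex $v$ to a right vertex $u$.
\end{itemize}
A labelling of the vertices \emph{satisfies} an edge if $\pi_{vu}$ sends the label of $v$ to the label of $u$. The \emph{value} of $\Gamma$ is the largest probability with which a labelling satisfies a random edge.

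A clone \emph{satisfies $\Gamma$ on $X$} if it contains operations $f_w$ with argument sets $L_w$ such that $f_v^{\pi_{vu}}$ and $f_u$ agree on $X$ for all edges. It \emph{has a gap} if there is $\varepsilon>0$ such that on every finite subset of its domain it satisfies some game of value at most $1-\varepsilon$.

The \emph{product} of games has tuples of left vertices and tuples of right vertices as its two sides. Label sets are multiplied, and edges are chosen independently. We need parallel repetition~\cite{Raz} for factors that may differ from each other and whose label sets are unbounded.

\begin{theorem}[\cite{DS}]\label{thm:PR}
For all $\varepsilon,\delta>0$ there is $m$ such that the product of any $m$ games of value at most $1-\varepsilon$ has value at most $\delta$.
\end{theorem}

This is obtained by iterating the two main inequalities of Dinur and Steurer. Their collision value $\|\Gamma\|$ is an upper bound for the value and satisfies $\|\Gamma\otimes\Gamma'\|\le \mathrm{val}_+(\Gamma)\|\Gamma'\|$ for any two games. If $\Gamma$ has value at most $1-\varepsilon$, then $\mathrm{val}_+(\Gamma)$ is bounded away from $1$ in terms of $\varepsilon$ alone.

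\begin{lemma}\label{lem:product}
Let $\cC$ be a clone with a gap, let $X$ be a finite subset of its domain, and let $\delta>0$ and $R\ge1$. Then there are games $\Gamma_1,\dots,\Gamma_R$ of value at most $\delta$, and operations $f_w\in\cC$ indexed by the tuples $w=(w_1,\dots,w_R)$ with $w_b$ a vertex of $\Gamma_b$, such that the following hold.
\begin{itemize}
\item The argument set of $f_w$ is $\prod_b L_{w_b}$.
\item If $w'$ arises from $w$ by replacing a left vertex $w_b$ with a neighbour, then $f_{w'}=f_w^\pi$ on $X$. Here $\pi$ is the map of that edge in component $b$ and the identity elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove the statement with $1-\varepsilon$ in place of $\delta$, by induction on $R$. The case $R=1$ is the definition of a gap. Given the operations $f_w$, let $X'$ be the finite set of their values on $X$. Choose a game $\Gamma_{R+1}$ that is satisfied on $X'$ by operations $g_v$, and put $f_{(w,v)}=g_v*f_w$. The identities for the first $R$ components hold for the inner operations on $X$. Those for the last component hold for the outer operation on $X'$.

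Now take $m$ from Theorem~\ref{thm:PR}, construct $mR$ games in this way, and group them into $R$ products of $m$ games. Following an edge of a product amounts to $m$ single replacements.
\end{proof}

\subsection{Circles}
Let $\TT=\mathbb R/\mathbb Z$, and let $\|x\|$ be the distance of $x\in\TT$ from $0$. Powers of $\TT$ carry the maximum metric and the uniform probability measure.

\begin{definition}
A relation $E\subseteq A^r$, where $r\ge2$, \emph{contains a circle} if there are $\eta>0$ and a map $\iota\colon\TT\to A$ with finite image such that $(\iota(x_0),\dots,\iota(x_{r-1}))\in E$ whenever some $x\in\TT$ satisfies $\|x_i-x-i/r\|<\eta$ for all $i$.
\end{definition}

There are two examples that we need.
\begin{itemize}
\item A binary relation that receives a homomorphism from an odd cycle contains a circle. Represent the cycle of length $\ell=2e+1$ on $\mathbb Z_\ell$, with $a$ adjacent to $a+e$ and $a+e+1$. Put $\iota(x)=\lfloor \ell x\rfloor$ and $\eta=1/(4\ell)$. Then $\ell(x_1-x_0)$ lies strictly between $e$ and $e+1$ modulo $\ell$, so $\iota(x_0)$ and $\iota(x_1)$ are adjacent.
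\item A ternary relation containing all non-constant triples over a set $\{a,b\}$ with $a\ne b$ contains a circle. Send $[0,\frac12)$ to $a$ and the rest to $b$, and put $\eta=1/12$. The three arcs between $x_0,x_1,x_2$ are shorter than $\frac12$, so the points do not all lie in one half.
\end{itemize}

\section{The Gap Lemma}\label{sect:gap}

\begin{lemma}[The gap lemma]\label{lem:gap}
Let $\bA$ be an $\omega$-categorical core with slow orbit growth and a pseudo-Siggers polymorphism. Then on every finite $X\subseteq A$, the clone $\Pol(\bA)$ satisfies a game of value at most $1-\frac1{800}$.
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. We use the standard estimate $\sum_{i\le\theta m}\binom mi\le 2^{H(\theta)m}$ for $\theta\le\frac12$, where $H$ is binary entropy.

\step{0} We choose an even $m\ge4$ with
\begin{equation}\label{eq:growth}
o_\bA(24m|X|^2)<2^{2^{m/2}}.
\end{equation}
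To do so, put $B=24|X|^2$, take $N\ge8B$ with $o_\bA(N)<2^{2^{N/(8B)}}$, and let $m$ be the largest even number with $Bm\le N$. Then $m\ge N/(2B)$, and \eqref{eq:growth} follows since $o_\bA$ is non-decreasing.

Let $K$ be the field with $4^m$ elements, and identify $[3]^m$ with a subset of $K$. Put $\ell=24m$. Fix a map $c\colon K^2\to\{0,1\}^\ell$ such that the images of distinct pairs differ in at least $\ell/4$ positions. A greedy choice produces one, because $H(\frac14)<0.82$ and $2^{0.18\ell}\ge 2^{4m}=|K^2|$.

\step{1} We apply Theorem~\ref{thm:BP} $m$ times, with a growing set of parameters. Put $Y_0=X$. Given $Y_{j-1}$, the theorem provides $s_j,\alpha,\beta$ fixing its elements. Since $\bA$ is a core, $\alpha$ and $\beta$ agree with automorphisms on the finite set $Y_{j-1}\cup s_j(X^P)$. Writing $g_j=s_j^\src$, we thus obtain an automorphism $\alpha_j$ with
\begin{equation}\label{eq:tower}
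s_j^\tgt=\alpha_jg_j\ \text{ on }X,\qquad \alpha_j(y)=g_j(y,y,y)=y\ \text{ for all }y\in Y_{j-1}.
\end{equation}
Put $Y_j=Y_{j-1}\cup g_j(X^3)$.

Let $F=g_m*(\cdots*(g_2*g_1))$. Its argument set is $[3]^m$. If $\pr_j\colon[3]^m\to[3]$ is the $j$-th projection, then
\begin{equation}\label{eq:levels}
F^{\pr_j}=g_j\ \text{ on }X.
\end{equation}
Indeed, in this minor the operations $g_i$ with $i<j$ are applied to constant triples from $X$, and those with $i>j$ to constant triples from $g_j(X^3)\subseteq Y_{i-1}$.

For a binary word $\nu$ of length $j\le m$, put $\gamma_\nu=\alpha_1^{\nu_1}\circ\dots\circ\alpha_j^{\nu_j}$. For $\omega\in\{0,1\}^m$, let $\omega_{<j}$ and $\omega_{\le j}$ be its prefixes of lengths $j-1$ and $j$. Since $\alpha_i$ fixes $g_j(X^3)$ pointwise for $i>j$, we have
\begin{equation}\label{eq:prefix}
\gamma_\omega g_j=\gamma_{\omega_{\le j}}g_j\ \text{ on }X.
\end{equation}

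\step{2} For a polynomial $p$ over $K$ of degree less than $2^{m/2}$ and for $i\in[\ell]$, define $\varphi_{p,i}\colon[3]^m\to\{0,1\}$ by $\varphi_{p,i}(z)=c(z,p(z))_i$. The values on $X$ of the $\ell$ binary minors $F^{\varphi_{p,i}}$ form a tuple of length $24m|X|^2$. There are at least $2^{2^{m/2}}$ polynomials, so by \eqref{eq:growth} two of these tuples lie in one orbit. Hence there are $p\ne p'$ and $\beta\in\Aut(\bA)$ with
\begin{equation}\label{eq:beta}
\beta F^{\varphi_{p',i}}=F^{\varphi_{p,i}}\ \text{ on }X,\quad\text{for all }i\in[\ell].
\end{equation}

\step{3} We define the game. Its vertices, their label sets, and the polymorphisms assigned to them are listed below. Here $\omega\in\{0,1\}^m$, $j\in[m]$ and $i\in[\ell]$.
\[
\begin{array}{llll}
\text{side}&\text{vertex}&\text{labels}&\text{polymorphism}\\ \hline
\text{left}&(\mathsf F,\omega)&[3]^m&\gamma_\omega F\\
\text{left}&(\mathsf F',\omega)&[3]^m&\gamma_\omega\beta F\\
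\text{left}&(\mathsf s,\nu),\ \nu\in\{0,1\}^{j-1}&P&\gamma_\nu s_j\\
\text{right}&(\mathsf g,\nu),\ \nu\in\{0,1\}^{j}&[3]&\gamma_\nu g_j\\
\text{right}&(\mathsf h,\omega,i)&\{0,1\}&\gamma_\omega F^{\varphi_{p,i}}
\end{array}
\]
To sample an edge, choose $\omega$, $j$, $i$ uniformly, and then one of the following four edges uniformly:
\begin{enumerate}
\item[(a)] from $(\mathsf F,\omega)$ to $(\mathsf g,\omega_{\le j})$, with the map $\pr_j$;
\item[(b)] from $(\mathsf s,\omega_{<j})$ to $(\mathsf g,\omega_{\le j})$, with the map $\src$ if $\omega_j=0$ and $\tgt$ if $\omega_j=1$;
\item[(c)] from $(\mathsf F,\omega)$ to $(\mathsf h,\omega,i)$, with the map $\varphi_{p,i}$;
\item[(d)] from $(\mathsf F',\omega)$ to $(\mathsf h,\omega,i)$, with the map $\varphi_{p',i}$.
\end{enumerate}
The listed polymorphisms satisfy the game on $X$. For (a) this follows from \eqref{eq:levels} and \eqref{eq:prefix}, for (b) from \eqref{eq:tower}, for (c) from the definition, and for (d) from \eqref{eq:beta}.

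\step{4} Suppose that some labelling violates a random edge with probability less than $\frac1{800}$. Let $z_\omega$, $z'_\omega$ and $e_\nu$ be the labels of $(\mathsf F,\omega)$, $(\mathsf F',\omega)$ and $(\mathsf s,\nu)$. Define $Z_\omega\in[3]^m$ by
\[
Z_\omega(j)=\begin{cases}\src(e_{\omega_{<j}})&\text{if }\omega_j=0,\\ \tgt(e_{\omega_{<j}})&\text{if }\omega_j=1.\end{cases}
\]
The map $\omega\mapsto Z_\omega$ is injective. Indeed, if two words first differ in position $j$, then their images have in position $j$ the two different entries of one pair from $P$.

For fixed $\omega$, add up the probabilities over $j$ and $i$ that the edges (a)--(d) are violated. The average of this sum over $\omega$ is less than $\frac1{200}$. So for more than half of all $\omega$ the sum is at most $\frac1{100}$. Consider such an $\omega$.

By (a) and (b), $z_\omega$ and $Z_\omega$ differ in at most $m/100$ positions. By (c) and (d), the words $c(z_\omega,p(z_\omega))$ and $c(z'_\omega,p'(z'_\omega))$ differ in at most $\ell/100$ positions. The choice of $c$ gives $z_\omega=z'_\omega$ and $p(z_\omega)=p'(z_\omega)$. Thus $Z_\omega$ is within Hamming distance $m/100$ of one of the fewer than $2^{m/2}$ roots of $p-p'$.

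A Hamming ball of radius $m/100$ in $[3]^m$ has at most $2^{(H(0.01)+0.01)m}\le2^{m/10}$ elements. By injectivity we get $2^{m-1}<2^{m/2+m/10}$, which is false for $m\ge4$.
\end{proof}

\section{The Chromatic Loop Lemma}\label{sect:loop}

No symmetry of the domain is assumed in this section.

\begin{lemma}[The chromatic loop lemma]\label{lem:loop}
Let $\cC$ be a clone on a set $A$ that has a gap, and let $E\subseteq A^r$ be a relation that is preserved by $\cC$ and contains a circle. Then for every $n$ and every $\chi\colon A\to[n]$, some tuple of $E$ is monochromatic.
\end{lemma}

We use the following analogue of Friedgut's junta theorem. It is the case of the circle in Austin's theorem on Lipschitz functions on product spaces.

\begin{theorem}[\cite{Aus}]\label{thm:junta}
For all $C,\varepsilon>0$ there is $q$ with the following property. For every finite set $L$, every $C$-Lipschitz function $\TT^L\to[0,1]$ is at $L^1$-distance less than $\varepsilon$ from a Borel function that depends on at most $q$ coordinates.
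\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Suppose that no tuple of $E$ is monochromatic under $\chi$. Let $\iota$ and $\eta$ witness that $E$ contains a circle, and put $X=\iota(\TT)$. From $\chi$ we shall extract a labelling of a game that beats the value of that game.

\step{1} We replace the colouring by Lipschitz functions. Let $f\in\cC$ have argument set $L$. Give $x\in\TT^L$ the colour $\chi(f(\iota\circ x))$, and let $U_c$ be the set of points of colour $c$. Define $\Phi_f\colon\TT^L\to[0,1]^n$ by
\[
\Phi_f(x)_c=\max\big(0,\,1-\dist(x,U_c)/\eta\big),
\]
with value $0$ if $U_c$ is empty. Write $|\cdot|$ for the $\ell_1$-norm on $\mathbb R^n$. We call a function $\Phi\colon\TT^L\to[0,1]^n$
\begin{itemize}
\item \emph{tame} if its components are $(1/\eta)$-Lipschitz;
\item \emph{moving} if $\sum_{i=1}^{r-1}|\Phi(x+i/r)-\Phi(x)|\ge1$ for all $x$, where $i/r$ is added to every coordinate.
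\end{itemize}

Clearly $\Phi_f$ is tame. It is also moving. Let $c$ be the colour of $x$, so that $\Phi_f(x)_c=1$. If $\Phi_f(x+i/r)_c>0$ for all $i$, then there are points $x_0,\dots,x_{r-1}$ of colour $c$ with $x_i$ at distance less than $\eta$ from $x+i/r$. In each coordinate, $\iota$ sends these points to a tuple of $E$. Applying $f$ gives a monochromatic tuple of $E$, contrary to our assumption.

Finally, if $g=f^\pi$ on $X$, then the map $x\mapsto x\circ\pi$ preserves colours and does not increase distances. Therefore, componentwise,
\begin{equation}\label{eq:mono}
\Phi_g(x)\le\Phi_f(x\circ\pi).
\end{equation}

\step{2} We fix some constants. For $\Phi\colon\TT^L\to\mathbb R^n$ put $\|\Phi\|=\Ex_x|\Phi(x)|$. The \emph{influence} of $a\in L$ is
\[
\Inf_a(\Phi)=\Ex\,|\Phi(x)-\Phi(x^a)|,
\]
where $x$ is uniform and $x^a$ arises from $x$ by resampling coordinate $a$. The triangle inequality gives
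\begin{equation}\label{eq:cont}
|\Inf_a(\Phi)-\Inf_a(\Phi')|\le2\|\Phi-\Phi'\|.
\end{equation}
Call $J\subseteq L$ an \emph{$\varepsilon$-junta} for $\Phi$ if $\|\Phi-\Phi'\|<\varepsilon$ for some Borel function $\Phi'$ depending only on $J$. Coordinates outside an $\varepsilon$-junta have influence less than $2\varepsilon$. By Theorem~\ref{thm:junta}, applied to each component, there is $q(\varepsilon)\ge1$, independent of $L$, such that every tame function has an $\varepsilon$-junta of size at most $q(\varepsilon)$. Put
\[
\tau=\frac1{4r\,q(1/(8r))},\qquad d=q(\tau/4),\qquad k=d+1.
\]
Then we have the following.
\begin{itemize}
\item[(I1)] A tame function has at most $d$ coordinates of influence at least $\tau/2$.
\item[(I2)] A tame moving function has a coordinate of influence at least $\tau$.
\end{itemize}
The first item is clear. For the second, let $x,x'$ be independent and uniform, and put $D=\Ex|\Phi(x)-\Phi(x')|$. By the triangle inequality, $\Ex|\Phi(x+i/r)-\Phi(x)|\le2D$ for each $i$, so $D\ge1/(2r)$. Let $J$ be a $1/(8r)$-junta of size at most $q(1/(8r))$. Let $x''$ agree with $x'$ on $J$ and with $x$ elsewhere. Changing one coordinate at a time shows that $\Ex|\Phi(x)-\Phi(x'')|\le\sum_{a\in J}\Inf_a(\Phi)$. Moreover $\Ex|\Phi(x'')-\Phi(x')|\le1/(4r)$. Hence $\sum_{a\in J}\Inf_a(\Phi)\ge1/(4r)$, which proves (I2).

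For a point $\lambda$ of the simplex $\{\lambda\in[0,1]^k:\sum_i\lambda_i=1\}$, define weights $t_i(\lambda)=\min(1,k\lambda_i)$. At least one weight equals $1$, and $t_i(\lambda)=0$ if and only if $\lambda_i=0$. Fix a triangulation of the simplex, with vertex set $\Lambda$, so fine that any two vertices $\lambda,\lambda'$ of one cell satisfy
\begin{equation}\label{eq:mesh}
\sum_i|t_i(\lambda)-t_i(\lambda')|\le\frac{\eta\tau}{4n}.
\end{equation}

\step{3} A \emph{chain} of length $R$ consists of operations $f_0,\dots,f_R\in\cC$ with argument sets $L_0,\dots,L_R$, and maps $L_R\to L_{R-1}\to\dots\to L_0$, such that $f_{s-1}$ agrees on $X$ with the corresponding minor of $f_s$. We call the indices \emph{layers}. A function on $L_s$ is regarded as a function on every later $L_h$ by composing with these maps.

Suppose that we are also given \emph{phases} $y_s\in[0,1)^{L_s}$ for $s\in[R]$. A \emph{triple} $(\lambda,S,h)$ consists of $\lambda\in\Lambda$, a set $S=\{s_1<\dots<s_k\}\subseteq[R]$, and $h\in[R]$ with $h>s_k$. It defines a function on $\TT^{L_0}$:
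\[
\Psi_{\lambda,S,h}(u)=\Phi_{f_h}\Big(u+\sum_{i=1}^k t_i(\lambda)\,y_{s_i}\Big).
\]
The products are formed in $\mathbb R$ and then reduced modulo $1$. This function is tame and moving. By \eqref{eq:mono}, it is pointwise non-decreasing in $h$. It does not depend on $s_i$ if $\lambda_i=0$.

\begin{claim}
There is $R$, depending only on $n,\eta,r$, with the following property. For every chain of length $R$ and all phases, there are triples $(\lambda,S,h')$ and $(\lambda,S',h)$ with $h'<\min S'$, and a label $a\in L_0$, such that
\[
\Inf_a(\Psi_{\lambda,S,h'})\ge\tau/2\quad\text{and}\quad\Inf_a(\Psi_{\lambda,S',h})\ge\tau .
\]
\end{claim}

To prove the claim we apply Ramsey's theorem twice. In both applications the number of colours is bounded in terms of $n,\tau,k,|\Lambda|$, so one $R$ works for all chains and phases.

First, colour each $(k+1)$-set $S\cup\{h\}\subseteq[R]$, where $h$ is its maximum, by the vector
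\[
\big(\lfloor4\|\Psi_{\lambda,S,h}\|/\tau\rfloor\big)_{\lambda\in\Lambda}.
\]
Let $H_1$ be a large homogeneous set, and fix $h=\max H_1$ from now on. Suppose that $S\subseteq H_1$ and $h'\in H_1$ with $h'>\max S$. By monotonicity and homogeneity,
\begin{equation}\label{eq:stable}
\|\Psi_{\lambda,S,h}-\Psi_{\lambda,S,h'}\|=\|\Psi_{\lambda,S,h}\|-\|\Psi_{\lambda,S,h'}\|<\tau/4 .
\end{equation}

Order $L_0$ linearly. For $\lambda\in\Lambda$ and a $k$-set $S\subseteq H_1\setminus\{h\}$, let $a_\lambda(S)$ be the first label whose influence in $\Psi_{\lambda,S,h}$ is at least $\tau$. It exists by (I2). Now colour each set $T=\{s_1<\dots<s_{k+1}\}\subseteq H_1\setminus\{h\}$ by recording the following data:
\begin{itemize}
\item for each $\lambda$, the set $M_\lambda$ of those $i\in[k]$ with $a_\lambda(T\setminus\{s_i\})\ne a_\lambda(T\setminus\{s_{i+1}\})$;
\item for each pair $\lambda,\lambda'$, whether $a_\lambda$ and $a_{\lambda'}$ agree on $\{s_1,\dots,s_k\}$.
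\end{itemize}
Take a homogeneous set of size $2k+2$ and remove its maximum. Call the result $H$. On $H$, the sets $M_\lambda$ do not depend on $T$. Two functions $a_\lambda,a_{\lambda'}$ agree either on all $k$-subsets of $H$ or on none, and in the former case $M_\lambda=M_{\lambda'}$. The sets $T\setminus\{s_i\}$ and $T\setminus\{s_{i+1}\}$ differ only in their $i$-th element, so $i\in M_\lambda$ implies $\lambda_i>0$.

Suppose that all sets $M_\lambda$ are non-empty. Then $\lambda\mapsto\min M_\lambda$ is a Sperner colouring of the triangulation. By Sperner's lemma, some cell has $k$ vertices $\lambda^1,\dots,\lambda^k$ of pairwise different colours. Fix a $k$-set $S\subseteq H$. The sets $M_{\lambda^i}$ are distinct, so the labels $a_{\lambda^i}(S)$ are distinct. Tameness and \eqref{eq:mesh} give
\[
\|\Psi_{\lambda^i,S,h}-\Psi_{\lambda^1,S,h}\|\le\tau/4.
\]
By \eqref{eq:cont}, all $k=d+1$ labels have influence at least $\tau/2$ in $\Psi_{\lambda^1,S,h}$. This contradicts (I1).

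Hence $M_\lambda=\emptyset$ for some $\lambda$. This means that $a_\lambda(S)$ is unchanged when one element of $S$ is replaced by another element of $H$ that takes the same position in the order. Every $k$-subset of $H$ can be turned into the first $k$ elements of $H$ by such replacements. So $a_\lambda$ has a constant value $a$ on the $k$-subsets of $H$.

Let $S$ consist of the first $k$ elements of $H$, let $h'$ be the next element, and let $S'$ consist of the last $k$ elements. The label $a$ has influence at least $\tau$ in both $\Psi_{\lambda,S,h}$ and $\Psi_{\lambda,S',h}$. By \eqref{eq:cont} and \eqref{eq:stable}, it has influence at least $\tau/2$ in $\Psi_{\lambda,S,h'}$. The claim is proved.

\step{4} Fix $R$ as in the claim. Let $N$ be the number of triples, and put $\varepsilon=\tau/(4N)$. Consider any chain of length $R$, and choose its phases independently and uniformly. We show that the influential labels of a triple can be located without knowing the layers below $S$.

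Let $(\lambda,S,h)$ be a triple, and let $j$ be the first index with $t_j(\lambda)=1$. Consider the tame function
\[
\Theta(w)=\Phi_{f_h}\Big(w+\sum_{i>j}t_i(\lambda)\,y_{s_i}\Big),\qquad w\in\TT^{L_{s_j}}.
\]
Let $J_{\lambda,S,h}\subseteq L_{s_j}$ be an $\varepsilon$-junta for $\Theta$ of size at most $q(\varepsilon)$. We take the first one in a fixed order, which makes the choice measurable. It depends only on the part of the chain from layer $s_j$ onwards and on the phases $y_{s_i}$ with $i>j$.

Fix all phases other than $y_{s_j}$, and let $\Theta'$ be a function of the coordinates in $J_{\lambda,S,h}$ with $\|\Theta-\Theta'\|<\varepsilon$. Since $t_j(\lambda)=1$, the point $w_0=\sum_{i\le j}t_i(\lambda)y_{s_i}$ is uniform in $\TT^{L_{s_j}}$. We have $\Psi_{\lambda,S,h}(u)=\Theta(w_0+u)$, and
\[
\Ex_{w_0}\,\Ex_{u\in\TT^{L_0}}\,|\Theta(w_0+u)-\Theta'(w_0+u)|<\varepsilon .
\]
By Markov's inequality, the inner expectation is less than $\tau/2$ except with probability at most $2\varepsilon/\tau=1/(2N)$. The function $u\mapsto\Theta'(w_0+u)$ depends only on the image of $J_{\lambda,S,h}$ in $L_0$. So by \eqref{eq:cont} and a union bound, the following holds with probability at least $\frac12$:
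\begin{itemize}
\item[$(*)$] for every triple, each label of influence at least $\tau$ in $\Psi_{\lambda,S,h}$ lies in the image of $J_{\lambda,S,h}$ in $L_0$.
\end{itemize}

For $b\in[R]$ we define two lists.
\begin{itemize}
\item $A_b\subseteq L_0$ consists of the labels of influence at least $\tau/2$ in $\Psi_{\lambda,S,b-1}$ for some triple $(\lambda,S,b-1)$.
\item $B_b\subseteq L_b$ is the union of the images of the sets $J_{\lambda,S,h}$ over all triples with $\min S\ge b$.
\end{itemize}
Then $|A_b|\le Nd$ and $|B_b|\le Nq(\varepsilon)$. The list $A_b$ depends only on the layers $0,\dots,b-1$, with their maps and phases. The list $B_b$ depends only on the layers $b,\dots,R$, with their maps and phases. If $(*)$ holds, then the claim shows that for $b=h'+1$ the image of $B_b$ in $L_0$ meets $A_b$.

\step{5} Choose
\[
0<\delta<\frac{1}{2RN^2d\,q(\varepsilon)},
\]
and take games $\Gamma_1,\dots,\Gamma_R$ and operations $f_w$ from Lemma~\ref{lem:product} for $X$, $\delta$ and $R$. Choose independently a random edge $(v_b,u_b)$ of each $\Gamma_b$. The operations
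\[
f_s=f_{(v_1,\dots,v_s,u_{s+1},\dots,u_R)},\qquad 0\le s\le R,
\]
form a chain, whose map $L_b\to L_{b-1}$ applies $\pi_{v_bu_b}$ in component $b$. By Step~4, there is a fixed $b$ such that the image of $B_b$ in $L_0$ meets $A_b$ with probability at least $1/(2R)$, over the edges and the phases. Fix the edges of all games other than $\Gamma_b$ so that this bound remains true.

The layers $b,\dots,R$ and the maps between them are now determined by $v_b$. The layers $0,\dots,b-1$ and the maps between them are determined by $u_b$. So we can label $\Gamma_b$ at random as follows.
\begin{itemize}
\item At a left vertex $v_b$, sample $y_b,\dots,y_R$, pick a uniformly random element of $B_b$, and use its $b$-th component as the label.
\item At a right vertex $u_b$, sample $y_1,\dots,y_{b-1}$, pick a uniformly random element of $A_b$, and use its $b$-th component as the label.
\end{itemize}
If a list is empty, use any label. Along each edge, the phases sampled at its two ends have together the distribution of Step~4. The map $L_b\to L_0$ acts on component $b$ as $\pi_{v_bu_b}$. So the edge is satisfied whenever the element picked from $B_b$ maps to the one picked from $A_b$. The expected weight of satisfied edges is therefore at least
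\[
\frac1{2R}\cdot\frac1{Nd}\cdot\frac1{Nq(\varepsilon)}>\delta .
\]
This contradicts the fact that $\Gamma_b$ has value at most $\delta$.
\end{proof}

\section{The main result}\label{sect:main}

We note first that if a clone on $A$ has a gap, then so does its componentwise action on any finite power of $A$. This is because a finite set of tuples has only finitely many entries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $\bB$ be the core of $\bA$, with homomorphisms $e\colon\bB\to\bA$ and $e'\colon\bA\to\bB$. Then $\bB$ has slow orbit growth and does not pp-construct $\bK_3$. In particular it does not pp-interpret $\bK_3$ with parameters. By Theorem~\ref{thm:BP} and Lemma~\ref{lem:gap}, $\Pol(\bB)$ has a gap. If polymorphisms $f_w$ of $\bB$ satisfy a game on $e'(X)$, then the polymorphisms $x\mapsto e(f_w(e'\circ x))$ of $\bA$ satisfy it on $X$. So $\Pol(\bA)$ has a gap, and Lemma~\ref{lem:product} with $R=1$ gives (ii).

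Assume (ii), so that $\Pol(\bA)$ has a gap. Suppose that a pp-power $(A^d;E)$ is homomorphically equivalent to a non-bipartite graph of finite chromatic number. Then $E$ receives a homomorphism from an odd cycle, and so contains a circle. It also has a finite colouring without monochromatic pairs. Since $\Pol(\bA)$ preserves $E$, this contradicts Lemma~\ref{lem:loop}. Thus (iii) holds.

To derive (iv) from (ii), we use the graph generated by a triangle, as in~\cite{Sig,BP}. On the finite power $A^{X^3}$, let
\[
E=\{(s^\src|_X,\ s^\tgt|_X): s\in\Pol(\bA)\text{ with argument set }P\}.
\]
This relation is preserved by $\Pol(\bA)$. Letting $s$ range over the six projections shows that $E$ receives a homomorphism from the triangle. Lemma~\ref{lem:loop} now gives a monochromatic pair in $E$, which is (iv).

Clearly (iii) implies (i). Finally, suppose that (i) fails. Then some pp-power $(A^d;E)$ contains a triangle $t_1,t_2,t_3$ and has a homomorphism $\chi$ to $\bK_3$. Let $X$ be the set of entries of the $t_i$, and give $g\colon X^3\to A$ the colour $\chi(g(t_1,t_2,t_3))$, with $g$ applied componentwise. For every polymorphism $s$ with argument set $P$, the pair $(s^\src(t_1,t_2,t_3),s^\tgt(t_1,t_2,t_3))$ belongs to $E$. So the two minors get different colours, and (iv) fails.
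\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HN}]
A bipartite graph is homomorphically equivalent to a graph with at most two vertices and no loop, so its CSP is in P. A non-bipartite $\bG$ violates item (iii) of Theorem~\ref{thm:main}, and hence item (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By compactness it suffices to consider a finite system. Suppose that $\Pol(\bG)$ satisfies a finite system of height~1 identities that projections cannot satisfy. We build a game from it.

The right vertices are the operation symbols, labelled by their argument positions, and the identities, labelled by their variables. The left vertices are the occurrences of symbols in identities, labelled by argument positions. Each occurrence is joined to its symbol by the identity map. It is joined to the identity in which it occurs by the map sending a position to the variable standing there. All edges have equal weight.

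A labelling that satisfies every edge would give a solution by projections, so the value of the game is less than $1$. The clone $\Pol(\bG)$ satisfies this one game on every set, and therefore has a gap. The edge relation of $\bG$ contains a circle, so Lemma~\ref{lem:loop} shows that $\bG$ has infinite chromatic number.
\end{proof}

\section{Discussion}\label{sect:discus}

\subsection{Identities modulo a subgroup}
Let $\cG\le\Aut(\bA)$ be oligomorphic. A polymorphism satisfies identities \emph{modulo $\overline\cG$} if they hold after each side is composed with a suitable map from the pointwise closure of $\cG$.

Mottet~\cite{Mot} proved that $\CSP(\bA)$ is NP-hard if no polymorphism satisfies Ol\v{s}\'ak's identities~\cite{Ols}
\[
o(x,y,y,y,x,x)\approx o(y,x,y,x,y,x)\approx o(y,y,x,x,x,y)
\]
modulo $\overline\cG$. He proved the same for the Siggers identity, assuming the hardness of approximate graph colouring. Under slow orbit growth, both criteria turn out to be instances of the classical one.

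\begin{corollary}
Let $\bA$ be $\omega$-categorical with slow orbit growth, and suppose that $\bA$ does not pp-construct $\bK_3$. Then for every oligomorphic $\cG\le\Aut(\bA)$, the clone $\Pol(\bA)$ satisfies both the Siggers identity and Ol\v{s}\'ak's identities modulo $\overline\cG$.
\end{corollary}

\begin{proof}
We may assume $|A|\ge2$. Let $X\subseteq A$ be finite with at least two elements. Colour the functions $X^3\to A$ by their $\cG$-orbits. Theorem~\ref{thm:main}(iv) gives a polymorphism whose two Siggers minors lie in one orbit when restricted to $X$.

For Ol\v{s}\'ak's identities, consider the ternary relation on $A^{X^2}$ formed by the three displayed minors of all 6-ary polymorphisms. It is preserved by $\Pol(\bA)$. It contains all non-constant triples over the two binary projections, and hence a circle. By Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:loop}, it contains a triple lying within one $\cG$-orbit.

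It remains to pass from finite sets to $A$, which is done as in~\cite[Lemma~4.2]{BP}. Take witnesses for an increasing sequence of finite sets exhausting $A$. Composing a witness on the left with an element of $\cG$ gives another witness. By oligomorphicity and K\H{o}nig's lemma, we may therefore assume that the witnesses converge to a polymorphism. This polymorphism is a witness on every finite set. The same argument, applied to the tuples of elements of $\cG$ that equalize its minors on these sets, produces the outer maps in $\overline\cG$.
\end{proof}

\subsection{The growth hypothesis}
Orbit growth enters only in Step~2 of the gap lemma, and that lemma is false without it. The countable atomless Boolean algebra, with inequality as a relation, is a core that has a pseudo-Siggers polymorphism and pp-constructs $\bK_3$~\cite{BKOPP}. By Lemma~\ref{lem:loop}, its polymorphism clone has no gap. This example does not answer Problem~\ref{prob}, but it shows that the pseudo-Siggers identity alone cannot settle the remaining case.

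Nor does the remaining case follow formally from Theorem~\ref{thm:all}. There are $\omega$-categorical structures that do not pp-construct $\bK_3$ although their polymorphisms satisfy no non-trivial height~1 identities on the whole domain~\cite{BMOOPW}. This is also the reason why our games have to depend on the finite set $X$.

\section{Conclusion}\label{sect:conclusion}

For structures with slow orbit growth, the orbits in the pseudoloop lemma can be replaced by the classes of any finite colouring. We close with three questions.

The first is what remains of Problem~\ref{prob}. Is there an $\omega$-categorical non-bipartite graph of finite chromatic number that does not pp-construct $\bK_3$? By our results, such a graph would have doubly exponential orbit growth. Its polymorphism clone would satisfy non-trivial height~1 identities on every finite set, but would have no gap.

The second concerns relations without slack. Barto~\cite{Bar} asked about the complexity of $\omega$-categorical structures lying homomorphically between 1-in-3-SAT and not-all-equal-SAT. The relation 1-in-3 contains no circle, so Lemma~\ref{lem:loop} does not apply to it. Can item (ii) of Theorem~\ref{thm:main} be used for that question under slow orbit growth?

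The third is quantitative. Our proof finds one monochromatic edge and uses all colour classes at once. Does Corollary~\ref{cor:HN} remain true for graphs whose finite subgraphs have bounded fractional chromatic number?

\end{document}
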